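# Dense Formation of Periodic Cluster Attractors in the Turbulent Globally Coupled Map Lattice

Claude

*Autonomous unpublished manuscript*

**Abstract**

Stable periodic cluster states of the globally coupled map lattice (GCML) of logistic maps have been observed at tuned values of a weak coupling. We prove that the couplings which produce such states are dense. For Lebesgue almost every chaotic value of the nonlinearity, and for an open dense set of couplings between zero and the synchronization threshold, every sufficiently large lattice has a linearly stable periodic two-cluster attractor. For a residual set of couplings, the number of coexisting periods tends to infinity with the lattice size. We also obtain the characteristic polynomial of the maximally symmetric cluster attractors (MSCA's) for every period, and prove that stable MSCA's occur at arbitrarily weak coupling.

## 1. Introduction

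Shimada and Kikuchi [1] found that a few prominent windows of the logistic map produce periodic cluster attractors inside the turbulent regime of the GCML. In this note we show that, for a typical chaotic element map, periodic cluster attractors are formed in every interval of couplings in that regime.

The model is

$$x_i(t+1)=(1-\varepsilon)f(x_i(t))+\frac{\varepsilon}{N}\sum_{j=1}^N f(x_j(t)),\qquad f(x)=f_a(x)=1-ax^2, \tag{1}$$

with $0<a\le2$ and $0<\varepsilon<1$. We call $a$ *chaotic* if $f_a$ has no attracting cycle. Such values have positive measure [2], and for almost all of them the Lyapunov exponent $\lambda$ is positive. The synchronized chaotic state is transversally unstable for

$$0<\varepsilon<\varepsilon_c\equiv1-e^{-\lambda} \tag{2}$$

[3,4], and this range contains the turbulent regime. A periodic orbit is *linearly stable* if all $N$ of its multipliers lie inside the unit circle.

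An MSCA has $p$ equally populated clusters on one cycle of period $p$. The curves on which it can exist were found in [1,5], and its stability was examined for particular small periods in [1,4]. Periodic two-cluster states with very unequal populations were found in [6], in association with the logistic windows. For two coupled maps, arbitrarily many stable cycles are known near the Feigenbaum point [7]. To our knowledge, no earlier result covers a typical chaotic $a$ or a dense set of couplings.

**Theorem 1.** *For almost every chaotic $a$ there are periods $p_j\to\infty$ and open intervals of $\varepsilon$, tending to $0$, with the following property. In the $j$-th interval, every sufficiently large lattice has a linearly stable orbit of period $p_j$, with $p_j$ clusters whose populations differ by at most one.*

Our main result concerns attractors with fewer clusters than the period.

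**Theorem 2.** *For almost every chaotic $a$ and every integer $Q_0$ there is an open dense set $U\subset(0,\varepsilon_c)$ with the following property. For each $\varepsilon\in U$ there are $Q\ge Q_0$ and $N_0$ such that, for every $N\ge N_0$, the GCML has a linearly stable two-cluster orbit of minimal period $Q$. Its basin contains a ball, in the maximum norm, whose radius does not depend on $N$.*

Intersecting the sets $U$ over $Q_0$ gives a residual set of couplings. *At each of these couplings, the number of different periods of coexisting attractors tends to infinity as $N\to\infty$.*

## 2. Close Returns of the Element Map

Put $c_t=f^t(0)$ and $D_t=\prod_{j=1}^{t-1}f'(c_j)$, so that $D_1=1$. We use three published facts, valid for almost every chaotic $a$.

**(F1)** There is an invariant probability measure $\nu$ such that $\frac1n\sum_{t<n}\phi(c_t)\to\int\phi\,d\nu$ for every continuous $\phi$. Moreover $\frac1n\log|D_n|\to\lambda=\int\log|f'|\,d\nu>0$ [8].

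**(F2)** Since $T_*=\sum_{t\ge1}|D_t|^{-1}$ is finite, the sum $T=\sum_{t\ge1}D_t^{-1}$ is not zero [9].

**(F3)** The preimages of $0$ are dense in $[-1,1]$, because all cycles are repelling and there are no wandering intervals [10].

In particular $c_t\neq0$ for $t\ge1$. Fix a rational $\kappa_0\in(e^{-\lambda},1)$, so that $\kappa_0^n|D_n|\to\infty$. We measure the distortion along the critical orbit by

$$B_n=\sum_{t=1}^{n-1}\frac{\kappa_0^{\,t-n}|D_t|}{|c_t|\,|D_n|},\qquad\text{which obeys}\qquad B_{n+1}=\frac{B_n+|c_n|^{-1}}{\kappa_0|f'(c_n)|}. \tag{3}$$

This is a weighted form of a sum used by Tsujii and by Gao and Shen [11].

Write $\kappa=1-\varepsilon$. If a fraction $1-w$ of the maps is at $x$ and a fraction $w$ is at $z=x+d$, then (1) becomes

$$d_{t+1}=-a\kappa\,d_t(2x_t+d_t),\qquad x_{t+1}=f(x_t)+\omega d_{t+1}+s, \tag{4}$$

with $\omega=\varepsilon w/\kappa$ and $s=0$. We keep the constant $s$ in order to treat a change of $a$ at the same time. Define

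$$X_t=\frac{x_t-c_t}{D_t},\qquad Y_t=\frac{d_t}{\kappa^tD_t},\qquad u_t=\frac{|x_t-c_t|+|d_t|}{|c_t|}.$$

**Lemma 1.** *Let $1\le m<n$, $B_n\le C$, $\kappa_0\le\kappa<1$ and $\omega\ge0$, and let (4) hold from time $m$ to time $n$. Put*

$$P=|X_m|+|s|\sum_{t>m}|D_t|^{-1}+\frac{2\omega|Y_m|}{1-\kappa},\qquad \rho=C|D_n|\,\big(P+\kappa^n|Y_m|\big).$$

*If $\rho\le1/10$, then*

$$\sum_{t=m}^{n-1}u_t\le2\rho,\qquad |Y_t-Y_m|\le3\rho|Y_m|\quad(m\le t\le n), \tag{5}$$

$$\Big|X_n-X_m-s\sum_{t=m+1}^nD_t^{-1}\Big|\le3\rho P+\frac{2\omega|Y_m|}{1-\kappa}. \tag{6}$$

*Proof.* Equation (4) is equivalent to

$$Y_{t+1}=\Big(1+\frac{2(x_t-c_t)+d_t}{2c_t}\Big)Y_t,\qquad X_{t+1}=\Big(1+\frac{x_t-c_t}{2c_t}\Big)X_t+\frac{s}{D_{t+1}}+\omega\kappa^{t+1}Y_{t+1}.$$

Both brackets differ from $1$ by at most $u_t$. Suppose that $|X_j|\le2P$ and $|Y_j|\le2|Y_m|$ for $m\le j\le t$, where $t<n$. This holds for $t=m$. Then

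$$|x_j-c_j|+|d_j|\le2(P+\kappa^n|Y_m|)\,\kappa_0^{\,j-n}|D_j|,$$

so $\sum_{j=m}^tu_j\le2\rho$ by (3). Any product of brackets at distinct times up to $t$ therefore differs from $1$ by at most $e^{2\rho}-1\le3\rho$. This gives $|Y_{t+1}-Y_m|\le3\rho|Y_m|$ and

$$\Big|X_{t+1}-X_m-\sum_{j=m+1}^{t+1}\big(sD_j^{-1}+\omega\kappa^jY_j\big)\Big|\le3\rho P,$$

because the absolute values of $X_m$ and of the summed terms add up to at most $P$. The supposed bounds now hold at $t+1$, and induction gives (5) and (6). ∎

The map $f+s$ is conjugate to $f_{a'}$, with $a'=a(1+s)$, by a rescaling with factor $1+s$. Hence its critical orbit is $x_t(s)=(1+s)c_t(a')$.

**Lemma 2.** *For each $C$ there is $\eta>0$ such that, for all large $n$ with $B_n\le C$ and all $|s|\le\eta/|D_n|$,*

$$|x_n(s)-c_n-sTD_n|\le\tfrac12|sTD_n|,\qquad |\partial_sx_n|\le2T_*|D_n|, \tag{7}$$

$$0.7\le D_t(a')/D_t\le1.3\quad(1\le t\le n),\qquad B_n(a')\le3C. \tag{8}$$

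*Proof.* Apply Lemma 1 with $m=1$, $d_t\equiv0$ and $X_1=s$. Then $P=|s|T_*$ and $\rho\le CT_*\eta$. Choose $\eta$ so that $\rho\le1/10$ and $3\rho T_*\le|T|/4$. For large $n$ we have $|\sum_{t>n}D_t^{-1}|\le|T|/4$, so (6) gives the first bound in (7).

By (5), $|x_t|\ge0.8|c_t|$ for $1\le t<n$, and every product of the ratios $f'(x_j)/f'(c_j)=x_j/c_j$ lies in $[0.7,1.3]$. This gives (8). It also gives the second bound in (7), since $\partial_sx_n=\sum_{t=1}^n\prod_{j=t}^{n-1}f'(x_j)$. ∎

We need returns that come arbitrarily close to $0$ while the distortion stays below one fixed constant.

**Lemma 3.** *For almost every chaotic $a$ and every rational $\kappa_0\in(e^{-\lambda},1)$ there are $C,r_0>0$ with the following property. For every open interval $I\subset(-r_0,r_0)$ and each sign $\sigma$, there are infinitely many $n$ with*

$$c_n\in I,\qquad \sigma D_n>0,\qquad B_n\le C. \tag{9}$$

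*Proof.* Fix $\kappa_0$, and let $a$ satisfy (F1)–(F3) with $e^{-\lambda}<\kappa_0$.

*(i) Times of bounded distortion.* We use the argument of Pliss [12]. Let $\varphi=\log|f'|$, $\varphi_M=\max(\varphi,-M)$ and $\psi=2\varphi-\varphi_M\le\varphi$. Choose $\gamma\in(-\log\kappa_0,\lambda)$. By (F1), the averages of $\psi(c_t)$ converge to $2\lambda-\int\varphi_M\,d\nu$, which exceeds $\gamma$ for large $M$.

Thus $\sum_{t=1}^{n-1}(\psi(c_t)-\gamma)$ tends to infinity, and it sets a new record at infinitely many $n$. For such $n$ and $1\le t<n$,

$$2a|c_t|\,|D_n/D_t|\ge\exp\Big(-M+\sum_{j=t}^{n-1}\psi(c_j)\Big)\ge e^{-M+\gamma(n-t)}.$$

Hence $B_n\le C_0\equiv2ae^M\sum_{j\ge1}(\kappa_0e^\gamma)^{-j}$. Take $\eta$ from Lemma 2 for $C_0$, and put $\eta'=\eta|T|/2$. For large record times $n$, the values $x_n(s)$ with $|s|\le\eta/|D_n|$ cover $[c_n-\eta',c_n+\eta']$.

*(ii) Nearby parameters.* If $f^L(y)=0$, then $(f^L)'(y)\ne0$, since $0$ is not periodic. Both signs of this derivative occur densely. Indeed, $0$ has preimages $\pm y'$ arbitrarily close to it, their derivatives have opposite signs, and we can pull both back to a neighbourhood of $y$.

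Choose finitely many pairs $(y,L)$ so that every point of $[-1,1]$ is within $\eta'/2$ of such a $y$ of each sign. Around each $y$ take a closed interval $W_y$, of radius at most $\eta'/2$, on which $(f^L)'\neq0$. Choose $r_1>0$ so that every $f^L(W_y)$ contains $(-r_1,r_1)$.

Given $I\subset(-r_1,r_1)$ and $\sigma$, choose closed nondegenerate intervals $W_y'\subset W_y$ with $f^L(W'_y)\subset I$. For a large record time $n$, take $y$ within $\eta'/2$ of $c_n$ such that $\sigma D_n(f^L)'(y)>0$. Whenever $|s|\le\eta/|D_n|$ and $x_n(s)\in W_y'$, we have

$$c_{n+L}(a')\in I,\qquad\sigma D_{n+L}(a')>0,\qquad B_{n+L}(a')<C_1.$$

Here $C_1$ comes from (8) and the recursion (3). It does not depend on $I$, $\sigma$ or $n$. By (7), these $s$ occupy at least the proportion $\min_y|W'_y|/(4\eta T_*)$ of the interval $|s|\le\eta/|D_n|$.

*(iii) Almost every parameter.* Take integers $j,n_0$, an interval $I\subset(-1/j,1/j)$ with rational ends, and a sign $\sigma$. Let $O$ be the open set of parameters for which some $n\ge n_0$ has $c_n\in I$, $\sigma D_n>0$ and $B_n<j$. By (ii), $O$ has positive upper density at every $a$ with $C_1\le j$ and $r_1\ge1/j$. By the Lebesgue density theorem, almost every such $a$ belongs to $O$. There are only countably many choices of $\kappa_0,j,n_0,I,\sigma$, and the lemma follows. ∎

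From now on $a$ satisfies (F1)–(F3) and Lemma 3.

## 3. Foliation and Formation of the Cluster Orbits

**Maximally symmetric orbits**

We recall the foliation relation of [1,5]. Let $y_0,\dots,y_{p-1}\in[-1,1]$ be a cycle of $f_b$ with mean $y^*$, and let $p$ divide $N$. Place $N/p$ maps at each point $\kappa y_j/(1-\varepsilon y^*)$. Substitution in (1) shows that the clusters move cyclically, in a constant mean field, provided that

$$\frac ba=\frac{(1-\varepsilon)^2}{1-\varepsilon y^*}. \tag{10}$$

The right side equals $1$ at $\varepsilon=0$ and is at most $1-\varepsilon$. So for $0<b<a$ there is a solution with $0<\varepsilon\le1-b/a$.

By Lemma 3 there is a sequence $p\to\infty$ with $B_p\le C$, $TD_p>0$ and $0<c_p\to0$. By (7), $x_p(s)$ changes sign between $s=0$ and $s=-3c_p/(TD_p)$. At a zero, $b=a(1+s)<a$ has a superstable cycle, and its minimal period is $p$ by (8). We obtain a symmetric $p$-cluster orbit at a coupling

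$$0<\varepsilon\le\frac{3c_p}{|TD_p|}. \tag{11}$$

**Two-cluster orbits**

Let $J\subset(e^{-\lambda},1)$ be any closed nondegenerate interval of values of $\kappa$. Choose a rational $\kappa_0\in(e^{-\lambda},\min J)$. Take $C,r_0$ from Lemma 3, and reduce $r_0$ so that $r_0<1$ and $Cr_0\le1/200$. Call $n$ *good* if $0<c_n<r_0$, $D_n>0$ and $B_n\le C$. We now use (4) with $s=0$.

The orbit is built from three good times $\ell$, $k$ and $Q$. The large cluster passes through $0$ at time $0$, and the small one at time $k$. At time $k+\ell$ they lie almost symmetrically about $0$, so they almost merge. They then follow the critical orbit together and separate again by time $Q$. The coupling tunes the merging, and the population tunes the return of the large cluster.

**Step 1: Merging.** Set $\omega=0$ and start from $x_0=\xi$, $z_0=0$. Then $X_1=-a\xi^2$ and $Y_1=a\xi^2$. Take a good time $\ell$ so large that the positive solution $\xi_1$ of $a\xi_1^2D_\ell=3c_\ell$ is below $r_0$.

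For $0\le\xi\le\xi_1$ and $\kappa\in J$, Lemma 1 applies from time $1$ to time $\ell$ with $\rho\le6Cr_0\le0.03$. It gives $d_\ell>0$ for $\xi>0$. At $\xi=\xi_1$ it gives $x_\ell\le-1.73\,c_\ell$ and $d_\ell\le3.27\,c_\ell$. Hence the polynomial $G(\xi,\kappa)=2x_\ell+d_\ell$ satisfies

$$G(0,\kappa)=2c_\ell>0,\qquad G(\xi_1,\kappa)<0\qquad(\kappa\in J).$$

For no $\xi$ does $G(\xi,\cdot)$ vanish identically, because $G(\xi,0)=2f^\ell(\xi)$ and $G(\xi,1)=f^\ell(\xi)+c_\ell$. Therefore the two sets

$$H_\pm=\{\xi\in[0,\xi_1]:\ \pm G(\xi,\kappa)>0\text{ for some }\kappa\in J\}$$

cover $[0,\xi_1]$. They are nonempty and relatively open, so they intersect.

Since $d_{\ell+1}=-a\kappa d_\ell G$, we obtain $\kappa_-<\kappa_+$ in $J$ and a closed nondegenerate interval $I\subset(0,r_0)$ such that

$$d_{\ell+1}(\xi,\kappa_-)\,d_{\ell+1}(\xi,\kappa_+)<0\qquad(\xi\in I). \tag{12}$$

We shrink $I$ so that none of $f^0,\dots,f^\ell$ vanishes on it.

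**Step 2: Passage of the small cluster.** Take a large good time $k$ with $c_k\in I$, and put $m=k+\ell+1$. For $\zeta\in[\frac12,2]$ and $\kappa\in[\kappa_-,\kappa_+]$, define $\delta>0$ by

$$a\delta^2\kappa^kD_k=\zeta c_k.$$

Its maximum $\bar\delta$ tends to $0$ as $k\to\infty$. We require $\bar\delta<1$ and $C\bar\delta\le1/50$.

For $\omega\ge0$, iterate (4) from $(x_0,d_0)=(0,\delta)$ up to time $k$. Denote the resulting separation by $d_k^-$, and replace it by $d_k=-x_k$, which puts the small cluster at $0$. Continue up to time $m$, and denote the resulting separation by $d_m^-$. At the other times write $d_t^-=d_t$.

First let $\omega=0$, so that $x_t=c_t$ and $Y_1=-a\delta^2$. Lemma 1 applies from time $1$ to time $k$ with $\rho=C\zeta c_k\le0.01$. Hence $d_t^-/D_t<0$ for $1\le t\le k$, and $d_k^-/(-\zeta c_k)\in[0.97,1.03]$. In particular,

$$x_k+d_k^->0\ \text{ at }\zeta=\tfrac12,\qquad x_k+d_k^-<0\ \text{ at }\zeta=2. \tag{13}$$

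By (12), $d_m^-$ has opposite signs at $\kappa_-$ and $\kappa_+$, and it does not depend on $\zeta$.

Next, differentiation of (4) with respect to $\omega$ gives

$$X_m=\omega S+O(\omega^2),\qquad S=\sum_{t=1}^m\frac{d_t^-}{D_t}\bigg|_{\omega=0}, \tag{14}$$

uniformly in $(\zeta,\kappa)$. We claim that $S<0$ if $k$ is large. Its first $k$ terms are negative, and the first one is

$$-a\kappa\delta^2\le-\tfrac12(\min I)\,\kappa_+^{\,1-k}/D_k.$$

In the remaining $\ell+1$ terms we have $|d_t^-|\le2$, since both clusters stay in $[-1,1]$. Also $|D_t|/D_k$ is bounded below there by a positive constant depending only on $I$ and $\ell$. These terms thus sum to $O(1/D_k)$. Since $\kappa_+^{1-k}\to\infty$, the claim follows.

Fix such a $k$. By compactness, $S\le-S_0<0$ for all $(\zeta,\kappa)$.

**Step 3: Closing the orbit.** Let $Q\to\infty$ through good times with $c_Q\to0$. Introduce two more variables, $\theta\in[0,3/S_0]$ and $v\in[-2\bar\delta,2\bar\delta]$, and put $\omega=\theta c_Q/D_Q$. Run Step 2 with this $\omega$. At time $m$, replace $d_m^-$ by

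$$d_m=\frac{\kappa^mD_m}{\kappa^QD_Q}\,v,$$

and continue with (4) up to time $Q$. All limits below are uniform on the box of the four variables $(\zeta,\kappa,\theta,v)$.

We have $\omega\to0$, $d_m\to0$ and $Y_m=v/(\kappa^QD_Q)\to0$. Apply Lemma 1 from time $m$ to time $Q$. By (14), $P=\omega(|S|+o(1))$, so $D_QP=O(c_Q)$ and

$$\rho=C(D_QP+|v|)\le2C\bar\delta+o(1)\le1/10.$$

Equations (5) and (6) give

$$d_Q=v(1+e_1),\qquad x_Q=c_Q\big[1+\theta\big(S(1+e_2)+o(1)\big)\big],\qquad |e_1|,|e_2|\le0.3. \tag{15}$$

For large $Q$, each of the following continuous functions has opposite signs on one pair of opposite faces of the box.

| Function | Faces | Reason |
|---|---|---|
| $x_k+d_k^-$ | $\zeta=\frac12,\ 2$ | (13) and $\omega\to0$ |
| $d_m^--d_m$ | $\kappa=\kappa_-,\ \kappa_+$ | (12), $\omega\to0$ and $d_m\to0$ |
| $x_Q$ | $\theta=0,\ 3/S_0$ | (15) |
| $d_Q-\delta$ | $v=\pm2\bar\delta$ | (15) |

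By the Poincaré–Miranda theorem [13], the four functions have a common zero. There the two replacements change nothing, and $(x_Q,d_Q)=(0,\delta)$. So we have a true periodic orbit of (4), with $\kappa\in J$ and

$$x_0=0,\qquad z_k=0,\qquad 0<w=\frac{\kappa\omega}{1-\kappa}=O\Big(\frac{c_Q}{D_Q}\Big). \tag{16}$$

Here $w>0$ because $x_Q\neq0$ at $\theta=0$. The clusters never coincide, since $d_t=0$ would force $d_Q=0$.

The minimal period is $Q$, because $x_t\ne0$ for $0<t<Q$. For $t<m$ this follows from $x_t\to c_t$, and for $t\ge m$ from $u_t<1$.

## 4. Lyapunov Stability Analysis

**Maximally symmetric orbits**

Consider any symmetric orbit given by (10), and put $g_j=-2by_j$, with indices modulo $p$. This is the value of $\kappa f'$ at the cluster in phase $j$. As in [1,4], perturbations with zero sum in each cluster have the multiplier $\Lambda=\prod_jg_j$, with multiplicity $N-p$.

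We label the perturbations of whole clusters by their current phase. They then evolve by the constant matrix

$$K=K_0+\frac{\varepsilon}{\kappa p}\,\mathbf 1\,g^{\mathsf T},\qquad (K_0\xi)_{j+1}=g_j\xi_j,$$

and their multipliers are the eigenvalues of $K^p$. Since $K_0^p$ is $\Lambda$ times the identity,

$$(\mu-K_0)^{-1}=(\mu^p-\Lambda)^{-1}\sum_{n=0}^{p-1}\mu^{p-1-n}K_0^n.$$

The determinant formula for a perturbation of rank one now gives

$$\det(\mu-K)=\mu^p-\Lambda-\frac\varepsilon\kappa\sum_{n=1}^pq_n\mu^{p-n},\qquad q_n=\frac1p\sum_{j=0}^{p-1}g_jg_{j+1}\cdots g_{j+n-1}. \tag{17}$$

In particular, the orbit is stable if $|\Lambda|+(\varepsilon/\kappa)\sum_n|q_n|<1$.

For a superstable cycle with $y_0=0$, put $E_t=D_t(b)$. Then $\Lambda=q_p=0$ and $q_n=p^{-1}\sum_{i=1}^{p-n}E_{i+n}/E_i$. One root of (17) is zero, and the product of the others has modulus $\varepsilon|E_p|/(\kappa p)$.

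For the cycles constructed in Section 3, (8) gives $\sum_{i\le p}|E_i|^{-1}\le2T_*$ and $\sum_{t\le p}|E_t|\le(1+3C)|E_p|$. Along their foliation curves, *the orbit is therefore*

$$\textit{stable if }\ \frac{\varepsilon}{\kappa}<\frac{p}{2T_*(1+3C)|E_p|},\qquad\textit{unstable if }\ \frac\varepsilon\kappa>\frac p{|E_p|}. \tag{18}$$

Since $|E_p|$ grows exponentially, the estimate in [1] that the remaining multipliers differ from $\Lambda$ by $O(\varepsilon/p)$ cannot be uniform in the period.

At our fixed $a$, (8) and (11) give $\varepsilon|E_p|=O(c_p)\to0$, so the stable alternative holds for large $p$.

For general population fractions, the multipliers are those of the $p$-dimensional map of cluster positions, together with one transversal multiplier for each cluster. By the implicit function theorem, the orbit and its stability persist under small changes of $\varepsilon$ and of the fractions. For every large $N$, populations differing by at most one have fractions close enough to $1/p$. This proves Theorem 1. ∎

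**Two-cluster orbits**

Let a tangent vector of the full lattice have components bounded by $A$ in the large cluster and by $Z$ in the small one. By (1), after one step the corresponding bounds are the entries of $M_t(A,Z)^{\mathsf T}$, where

$$M_t=\begin{pmatrix}1-\varepsilon w&\varepsilon w\\ \varepsilon(1-w)&\kappa+\varepsilon w\end{pmatrix}\begin{pmatrix}|f'(x_t)|&0\\0&|f'(z_t)|\end{pmatrix}. \tag{19}$$

Put $(A_t,Z_t)^{\mathsf T}=M_{t-1}\cdots M_0(1,1)^{\mathsf T}$ and $\Gamma_t=\max(A_t,Z_t)$. Then $\Gamma_Q$ bounds the maximum norm of the full $N\times N$ Jacobian over one period, including perturbations that split the clusters. It also bounds the Jacobian of the two-cluster map, and it does not depend on $N$.

The rows of the first matrix in (19) sum to one, so

$$\Gamma_{t+1}\le\max\big(|f'(x_t)|,|f'(z_t)|\big)\,\Gamma_t\le4\Gamma_t.$$

We follow the orbit (16) through one period.

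**(1) From $0$ to $k$.** Since $f'(x_0)=0$, we have $A_1\le4w$. The bounds $Z_t\le4^t$ and $A_{t+1}\le4A_t+4wZ_t$ then give $A_k\le k4^kw$.

**(2) From $k$ to $m$.** Since $f'(z_k)=0$, the quantity $Z_k$ drops out, and $\Gamma_{k+1}\le4A_k$. Hence $\Gamma_m\le k4^mw$.

**(3) From $m$ to $Q$.** Here both slopes are at most $|f'(c_t)|(1+u_t)$. By (5) and (16),

$$\Gamma_Q\le e^{2\rho}\,\frac{D_Q}{|D_m|}\,k4^mw=O(c_Q). \tag{20}$$

The times $k$ and $m$ are fixed, while $c_Q\to0$. Choose $Q\ge Q_0$ so large that $\Gamma_Q<1/4$.

By the implicit function theorem, the orbit continues to a closed rectangle of parameters $(\varepsilon,w)$ around the constructed point, inside $(0,\varepsilon_c)\times(0,1)$. On a small enough rectangle it keeps its minimal period and its two distinct clusters, and $\Gamma_Q<1/2$. For every sufficiently large $N$, the $w$-side of the rectangle contains a multiple of $1/N$. This gives a linearly stable orbit of (1) for every $\varepsilon$ in the other side.

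The second derivative of the map (1) is bounded by $2a$ in the maximum norm, for all $N$. Its $Q$-th iterate is therefore a contraction on a ball around the periodic point, with a radius independent of $N$.

The interval $J$ was arbitrary. So the union $U$ of the open $\varepsilon$-sides of all these rectangles is dense in $(0,\varepsilon_c)$. This proves Theorem 2. ∎

## 5. Conclusion

For almost every chaotic element map, no interval of couplings below the synchronization threshold is free of periodic cluster attractors when all large lattice sizes are considered. Each two-cluster attractor also has exponentially many copies in $N$, one for each choice of the sites in the small cluster. This contrasts with expanding element maps, for which weak coupling preserves a unique absolutely continuous invariant distribution [14].

The theorems concern existence and stability. They give no lower bound on the measure of $U$, and the basins may be very small, so they are compatible with turbulence from random initial data. They also do not certify an individual value such as $a=1.90$. Whether $U$ can be the whole interval $(0,\varepsilon_c)$ is left open.

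Tuning two passages through the critical point with two parameters follows the heuristic of the windows conjecture of Barreto, Hunt, Grebogi and Yorke [15]. Here the nonlinearity stays fixed, and the population of the small cluster supplies the second parameter.

---

[1] T. Shimada and K. Kikuchi, arXiv:nlin/0012044; Phys. Rev. E **62**, 3489 (2000).

[2] M. Jakobson, Commun. Math. Phys. **81**, 39 (1981).

[3] K. Kaneko, Physica D **41**, 137 (1990).

[4] F. Xie and G. Hu, *Clustering dynamics in globally coupled map lattices*, arXiv:chao-dyn/9701001.

[5] T. Shibata and K. Kaneko, Physica D **124**, 177 (1998); A. Parravano and M. G. Cosenza, Int. J. Bifurcation Chaos **9**, 2311 (1999).

[6] O. Popovych, Y. Maistrenko and E. Mosekilde, Phys. Lett. A **302**, 171 (2002).

[7] R. Carvalho, B. Fernandez and R. Vilela Mendes, *From synchronization to multistability in two coupled quadratic maps*, arXiv:nlin/0005053.

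[8] A. Avila and C. G. Moreira, Ann. Math. **161**, 831 (2005), Theorem A; Publ. Math. IHÉS **101**, 1 (2005), Theorem B and Corollary 1.1 as numbered in arXiv:math/0306155.

[9] G. Levin, Fund. Math. **171**, 177 (2002); A. Avila, Nonlinearity **15**, 695 (2002).

[10] W. de Melo and S. van Strien, *One-Dimensional Dynamics* (Springer, 1993), Chapter II.

[11] M. Tsujii, Invent. Math. **111**, 113 (1993); B. Gao and W. Shen, arXiv:1111.3720.

[12] V. A. Pliss, Differ. Uravn. **8**, 972 (1972).

[13] W. Kulpa, Amer. Math. Monthly **104**, 545 (1997).

[14] P. Bálint, G. Keller, F. M. Sélley and I. P. Tóth, arXiv:1711.05461; for a review see M. Tanzi, arXiv:2211.11245.

[15] E. Barreto, B. R. Hunt, C. Grebogi and J. A. Yorke, Phys. Rev. Lett. **78**, 4561 (1997).
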